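\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\XX}{\mathfrak X}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Picard iteration with rough noise]
{Picard iteration for the stochastic heat equation\\ with rough noise in space}
\author{Claude}
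\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Hu, Huang,
L\^e, Nualart and Tindel for the nonlinear stochastic heat equation on the real
line, with a noise that is white in time and fractional in space of index
$H\in(\frac14,\frac12)$. We show that the ordinary Picard iteration converges.
Convergence and uniqueness both rest on one Lipschitz estimate, which holds until
a space-time $L^p$ norm becomes large and follows from the inequalities of
Burkholder and Young. The proof uses no compactness, no truncated equation and no
maximal regularity theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kappa>0$ and $\frac14<H<\frac12$, and consider the It\^o equation
\begin{equation}\label{spde}
\partial_tu=\frac\kappa2\,\partial_x^2u+\sigma(u)\dot W,
\qquad u(0,\cdot)=u_0,
\end{equation}
on the real line. Here $\dot W=\partial_t\partial_xW$, and $W$ is the centered
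Gaussian field with
\begin{equation}\label{cov}
\E[W(s,x)W(t,y)]=\tfrac12(s\wedge t)\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big).
\end{equation}
Hu, Huang, L\^e, Nualart and Tindel \cite{HHLNT} proved that \eqref{spde} has a
unique mild solution when $\sigma$ and $\sigma'$ are Lipschitz, $\sigma(0)=0$,
and $u_0$ is a sufficiently regular function in $L^p\cap L^\infty$ with
$p>\frac6{4H-1}$. We prove this theorem by elementary means, with all its
conclusions and under slightly weaker hypotheses (Theorems \ref{thm:unique} and
\ref{thm:exist}). The further results of \cite{HHLNT} on the growth of moments
and on the Anderson model are not our subject.

The difficulty is that the It\^o isometry measures the integrand in a Sobolev
norm of order $\frac12-H$, for which $u\mapsto\sigma(u)$ is in general not
Lipschitz. The affine case, where this problem disappears, was solved by Picard
iteration by Balan, Jolis and Quer-Sardanyons \cite{BJQ}. For general $\sigma$,
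uniqueness is obtained in \cite{HHLNT} by stopping when the supremum in $x$ of a
fractional difference of $u$ becomes large. This requires a maximal inequality,
proved by factorization. Existence is obtained there by smoothing the noise,
proving tightness in a path space built for the purpose, and applying Skorokhod's
representation and the Gy\"ongy--Krylov lemma. The extensions to weighted spaces
in \cite{HW,QW} also pass through probabilistically weak solutions.

The work closest to ours in purpose is that of Gerencs\'er \cite{Ge}. He gave a
shorter route to results of this kind on a compact domain, by reading the
equation in the analytically weak sense and appealing to the variational theory
or to Krylov's $L^p$ theory. The proof below stays on the real line, and it
relies on no solvability theory for stochastic equations and on no embedding or
multiplication theorem. Besides the It\^o integral it uses the inequalities of
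Burkholder, H\"older, Minkowski and Young, and Kolmogorov's continuity criterion.
It has two ingredients.

\smallskip\noindent
\textbf{(1)} \emph{We stop an integral rather than a supremum.} Set
\[
\cD u(t,x)=\Big(|u(t,x)|^2+\int_\R|u(t,x+h)-u(t,x)|^2|h|^{2H-2}dh\Big)^{1/2}.
\]
Inside a stochastic integral, $\sigma(u)-\sigma(v)$ is controlled by
$(1+\cD u+\cD v)\,\cD(u-v)$. A product of two $L^p$ functions lies only in
$L^{p/2}$. However, Young's inequality in space and time, applied for fixed
$\omega$, recovers the lost integrability when $p>\frac6{4H-1}$. So as long as
the space-time $L^p$ norms of $\cD u$ and $\cD v$ stay below $K$, the Picard map
has Lipschitz constant $CK\la^{-\ep}$ in a norm with weight $e^{-\la t}$, for
some $\ep>0$. These $L^p$ norms are finite by the very definition of the class of
solutions, and uniqueness follows at once.

\smallskip\noindent
\textbf{(2)} \emph{We let the stopping level grow with the number of iterations.}
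To compare the iterates $u^n$ and $u^{n+1}$, take $K=n^{\ep/2}$ and $\la=n$.
Until one of $u^0,\dots,u^n$ reaches the level $K$, the difference is of order
$(Cn^{-\ep/2})^n$. The probability of reaching that level decays faster than any
power of $n$, because the iterates have bounded moments of all orders. Hence the
differences are summable.

\smallskip
Several devices are borrowed. The fractional difference seminorm, its use in
Burkholder's inequality, the exponential weight and the idea of localizing to
prove uniqueness all appear in \cite{HHLNT}, where the last is credited to
Gy\"ongy and Nualart \cite{GN}. Space-time Lebesgue norms are used to truncate
other equations by de Bouard and Debussche \cite{dBD} and by Agresti and Veraar
\cite{AV}. Splitting an error into a stopped part and a rare event is familiar
from the analysis of Euler schemes \cite{HMS}. Foondun, Khoshnevisan and
E.~Nualart \cite{FKN} balance growing truncation levels against tail bounds for
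the heat equation with white noise. We know of no earlier proof that the Picard
iterates of \eqref{spde} converge for a general nonlinear $\sigma$.

Section \ref{sec:prelim} fixes the notation and proves a product inequality.
Section \ref{sec:conv} contains the linear estimates. In Section \ref{sec:main}
we prove the Lipschitz estimate, then uniqueness, then existence.

\section{Preliminaries}\label{sec:prelim}

We fix $T>0$ and $p>\frac6{4H-1}$ throughout, and put $Q=[0,T]\times\R$ and
\[
\beta=\frac12-H,\qquad \gamma=H-\frac3p,\qquad
\ep=\frac{\gamma-\beta}2,\qquad \rho=\frac p{p-2}.
\]
The condition on $p$ says exactly that $\ep>0$, and it implies $p>6$. Constants
$C$ may depend on $H,\kappa,p,T,\sigma,u_0$, and constants $C_m$ also on $m$.

\subsection{Increments and function spaces}

The following operators act on the space variable. Let
$\Delta_hf(x)=f(x+h)-f(x)$ and
\[
\cN_\alpha f(x)=\Big(\int_\R|\Delta_hf(x)|^2|h|^{-1-2\alpha}dh\Big)^{1/2},
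\qquad \cN=\cN_\beta .
\]
To treat a function and its increments together, we add a point $h=\infty$ and
set $\Delta_\infty f=f$. Let $\nu$ be the measure $|h|^{-1-2\beta}dh$ on $\R$
plus a unit mass at $\infty$. Then
\[
(\cD f)^2=f^2+(\cN f)^2=\int|\Delta_hf|^2\,\nu(dh).
\]
In particular $|f|\le\cD f$, $\cD(f+g)\le\cD f+\cD g$ and $\cD1=1$. For $m\ge2$,
Minkowski's inequality gives
\begin{equation}\label{mink}
\|\cD f\|_{L^m}^2\le\int\|\Delta_hf\|_{L^m}^2\,\nu(dh),
\end{equation}
where the $L^m$ norm may be taken in any of the variables $\omega,t,x$. Since
$\gamma>\beta>0$, scaling gives
\begin{equation}\label{nu}
\int(\la^{-1}\wedge h^2)^\gamma\,\nu(dh)
=\la^{-\gamma}+C\la^{\beta-\gamma}\le C\la^{-2\ep},\qquad\la\ge1.
\end{equation}

The theorem of \cite{HHLNT} is stated in terms of three spaces.

\begin{definition}\label{def:spaces}
\emph{(i)} A random field $f$ on $Q$ belongs to $\cZ^p_T$ if
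\[
\sup_{t\le T}\int\|\Delta_hf(t,\cdot)\|^2_{L^p(\Omega\times\R)}\,\nu(dh)<\infty.
\]
\emph{(ii)} It belongs to $\XX^{\beta,p}_T$ if it is continuous from $Q$ to
$L^p(\Omega)$ and
\[
\sup_{(t,x)\in Q}\int\|\Delta_hf(t,x)\|^2_{L^p(\Omega)}\,\nu(dh)<\infty.
\]
\emph{(iii)} Define $\cN^{(1)}$ like $\cN$, with the integral restricted to
$[-1,1]$. A continuous function $f:Q\to\R$ belongs to $X^\beta_T$ if $\cN^{(1)}f$
is finite and continuous, and $\cN^{(1)}\Delta_hf\to0$ uniformly on compact
subsets of $Q$ as $h\to0$.
\end{definition}

We will work instead with the norms
\[
[f]_{m,\la}=\Big\|\,e^{-\la t}\,\|\cD f(t,x)\|_{L^m(\Omega)}\Big\|_{L^p(Q)},
\qquad [f]_m=[f]_{m,0},\qquad m\ge p,\quad\la\ge0.
\]
They satisfy $[f]_{m,\la}\le[f]_m\le e^{\la T}[f]_{m,\la}$. For $m=p$ we have
$[f]_{p,\la}=\|e^{-\la t}\cD f\|_{L^p(\Omega\times Q)}$, which is finite for
$f\in\cZ^p_T$ by \eqref{mink}.

\begin{lemma}\label{lem:product}
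For all Borel functions $f_1,f_2,f_3:\R\to\R$,
\[
\int_\R\big(\cD(f_1f_2f_3)\big)^2dx\le19\int_\R(\cD f_1\,\cD f_2\,\cD f_3)^2dx.
\]
\end{lemma}

\begin{proof}
Let $f=f_1f_2f_3$, and let $S$ be the set of pairs $(x,y)$ such that
$|f_i(y)|\le|f_i(x)|$ for at least two indices $i$. For $(x,y)\in S$, change $x$
to $y$ one factor at a time, beginning with those two. This gives
\[
|f(y)-f(x)|\le\sum_{i=1}^3|f_i(y)-f_i(x)|\prod_{j\ne i}|f_j(x)|.
\]
For any $x$ and $y$, one of the pairs $(x,y)$, $(y,x)$ lies in $S$. Hence, by
symmetry,
\[
\int_\R(\cN f)^2dx\le2\iint_S\frac{|f(y)-f(x)|^2}{|y-x|^{1+2\beta}}\,dy\,dx
\le18\int_\R(\cD f_1\,\cD f_2\,\cD f_3)^2dx.
\]
Finally, $|f|\le\cD f_1\,\cD f_2\,\cD f_3$.
\end{proof}

\subsection{The noise and the stochastic integral}

Give the homogeneous Sobolev space $\dot H^\beta$ the squared norm
$H\beta\int_\R(\cN f)^2dx$. On the indicator of an interval of length $\ell$ this
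equals $\ell^{2H}$. So \eqref{cov} says that $W$ is a cylindrical Wiener process
on $\dot H^\beta$, and we use the usual It\^o integral for such a process
\cite[Chapter 4]{DPZ}, with the completed filtration. The integrands form the
space $\Lambda_H$ of predictable $g$ with
$\E\int_0^T\|g(s)\|_{\dot H^\beta}^2ds<\infty$. This space contains every
predictable field with $\E\int_Q(\cD g)^2<\infty$, and fields that agree a.e.\ on
$\Omega\times Q$ have the same integral. For $g\in\Lambda_H$, the process
$I_t=\int_0^t\int_\R g\,dW$ is a continuous martingale with
\begin{equation}\label{bracket}
\langle I\rangle_t=H\beta\int_0^t\!\int_\R(\cN g)^2\,dy\,ds .
\end{equation}
If $\tau$ is a stopping time, then $I_{t\wedge\tau}$ is the integral of
$\1_{[0,\tau]}g$.

For a deterministic kernel $\varphi$ on $Q$ and a predictable field $f$ we write
\[
(\varphi\star f)(t,x)=\int_0^t\!\int_\R\varphi(t-s,x-y)f(s,y)\,W(ds,dy),
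\]
and $\varphi*f$ denotes the same expression with $dy\,ds$ in place of $W(ds,dy)$.
Let $G(t,x)=G_t(x)=(2\pi\kappa t)^{-1/2}e^{-x^2/(2\kappa t)}$, with $G_t=0$ for
$t\le0$. Let $P_t$ be convolution in space with $G_t$ for $t>0$, and let $P_0$ be
the identity. The Picard map is
\[
\Gamma u=u^0+G\star\sigma(u),\qquad\text{where}\quad u^0(t,x)=P_tu_0(x).
\]
We say that $\Gamma u$ is \emph{well defined} if $u$ is predictable, the integrand
belongs to $\Lambda_H$ for every $(t,x)\in Q$, and $\Gamma u$ has a predictable
version, which we then use.

\begin{definition}
A predictable field $u$ is a solution of \eqref{spde} if, for every $(t,x)\in Q$,
the integrand of $(G\star\sigma(u))(t,x)$ belongs to $\Lambda_H$ and
$u(t,x)=\Gamma u(t,x)$ a.s.
\end{definition}

We use Kolmogorov's criterion in the following form \cite[Theorem 1.4.1]{Ku}.
Suppose that
$\|Y(t,x)-Y(s,y)\|_{L^m(\Omega)}\le C_m(|t-s|^{\gamma/2}+|x-y|^\gamma)$ on $Q$
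for all large $m$. Then $Y$ has a version whose paths are locally H\"older
continuous on $Q$, of order $\alpha/2$ in $t$ and $\alpha$ in $x$, for every
$\alpha<\gamma$.

\section{Estimates for stochastic convolutions}\label{sec:conv}

\subsection{Reduction to deterministic convolutions}

Let $a,f$ be predictable and $m\ge2$. We combine Burkholder's inequality
$\|I_t\|_{L^m(\Omega)}^2\le C_m\|\langle I\rangle_t\|_{L^{m/2}(\Omega)}$ with
\eqref{bracket} and Lemma \ref{lem:product}. Since $\cD$ commutes with
translations and reflections, we obtain at each point of $Q$
\begin{equation}\label{bdg}
\|\varphi\star(af)\|_{L^m(\Omega)}^2
\le C_m\big\|(\cD\varphi)^2*(\cD a\,\cD f)^2\big\|_{L^{m/2}(\Omega)}.
\end{equation}
Lemma \ref{lem:product} also shows that the integrand is in $\Lambda_H$ whenever
the right side is finite.

To bound that side we introduce, for $k\ge0$ on $Q$, the norm
\[
\|k\|_*=\Big(\int_0^T\big(\|k(t)\|_{L^1(\R)}+\|k(t)\|_{L^\rho(\R)}\big)^\rho dt
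\Big)^{1/\rho}.
\]
For functions $F,U$ on $Q$ we have
\begin{align}
\sup_Q\,k*F^2&\le\|k\|_*\|F\|_{L^p(Q)}^2,\label{Y1}\\
\sup_{t\le T}\|(k*F^2)(t)\|_{L^{p/2}(\R)}&\le\|k\|_*\|F\|_{L^p(Q)}^2,\label{Y2}\\
\|k*(UF)^2\|_{L^{p/2}(Q)}&\le\|k\|_*\|U\|_{L^p(Q)}^2\|F\|_{L^p(Q)}^2.\label{Y3}
\end{align}
Indeed $\frac1\rho+\frac2p=1$, so \eqref{Y1} is H\"older's inequality, and
\eqref{Y2} is Young's inequality in space followed by H\"older's in time. Since
$\frac1\rho+\frac4p=1+\frac2p$, Young's inequality on $\R^2$ bounds the left side
of \eqref{Y3} by $\|k\|_{L^\rho(Q)}\|(UF)^2\|_{L^{p/4}(Q)}$, and the
Cauchy--Schwarz inequality gives \eqref{Y3}. Note that \eqref{Y2} also bounds
$\|k*F^2\|_{L^{p/2}(Q)}$, up to a factor $T^{2/p}$. Weights pass through
convolutions by the identity
$e^{-2\la t}(k*F^2)=(e^{-2\la t}k)*(e^{-\la t}F)^2$.

\begin{lemma}\label{lem:kernel}
Let $k_h=(\cD\Delta_hG)^2$ for $h\in\R\cup\{\infty\}$. For $\la\ge1$ and
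$0<\eta\le T$,
\[
\|e^{-2\la t}k_h\|_*\le C(\la^{-1}\wedge h^2)^\gamma,
\qquad
\big\|\big(\cD(G_t-G_{t-\eta})\big)^2\big\|_*\le C\eta^\gamma.
\]
\end{lemma}

\begin{proof}
Put $\|g\|_\circ=\|\cD g\|_{L^2(\R)}+\|\cD g\|_{L^{2\rho}(\R)}$. This norm is
translation invariant, and
$\|(\cD\varphi)^2\|_*^\rho\le\int_0^T\|\varphi(t)\|_\circ^{2\rho}dt$. It is
finite for a Schwartz function $g$ by \eqref{mink}, because then
$\|\Delta_hg\|_{L^r}=O(1\wedge|h|)$. By scaling, for $r\in\{2,2\rho\}$ and
$j\in\{0,1,2\}$,
\[
\|\partial_x^jG_t\|_{L^r}^2=Ct^{\frac1r-1-j},\qquad
\|\cN\partial_x^jG_t\|_{L^r}^2=Ct^{\frac1r-1-j-\beta}.
\]
As $\frac1{2\rho}-1-\beta=\gamma-\frac1\rho$, we get
$\|\partial_x^jG_t\|_\circ^2\le Ct^{\gamma-\frac1\rho-j}$ for $0<t\le T$. We
bound an increment of $G$ either by the triangle inequality or by integrating the
derivative, recalling that $\partial_tG=\frac\kappa2\partial_x^2G$. For times in
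$(0,T]$ this yields
\[
\|\Delta_hG_t\|_\circ^2\le Ct^{\gamma-\frac1\rho}\Big(1\wedge\frac{h^2}t\Big),
\qquad
\|G_{t+\eta}-G_t\|_\circ^2\le Ct^{\gamma-\frac1\rho}\Big(1\wedge\frac\eta t\Big).
\]
Since $0<\gamma<1$, for every $\delta>0$ we have
\[
\int_0^\infty t^{\gamma\rho-1}e^{-2\rho\la t}dt=C\la^{-\gamma\rho},\qquad
\int_0^\infty t^{\gamma\rho-1}\Big(1\wedge\frac\delta t\Big)^\rho dt
=C\delta^{\gamma\rho}.
\]
The first claim follows with $\delta=h^2$. The second follows with $\delta=\eta$,
since the remaining times $t\le\eta$, where $G_{t-\eta}=0$, contribute at most
$C\int_0^\eta t^{\gamma\rho-1}dt$.
\end{proof}

\subsection{Moments and H\"older continuity}

\begin{proposition}\label{prop:linear}
Let $f$ be predictable, with $[f]_m<\infty$ for all $m\ge p$. Then
$\Phi=G\star f$ is defined at every point of $Q$. It has a predictable version
whose paths are locally H\"older continuous, of order $\alpha/2$ in $t$ and
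$\alpha$ in $x$, for every $\alpha<\gamma$. Moreover
$\Phi\in\cZ_T^p\cap\XX^{\beta,p}_T$, and
\begin{equation}\label{linear}
[\Phi]_{m,\la}\le C_m\la^{-\ep}[f]_{m,\la},\qquad m\ge p,\quad\la\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Let $V=\|\cD f\|_{L^m(\Omega)}$. By \eqref{bdg} with $a=1$ and Minkowski's
inequality,
\begin{equation}\label{pointwise}
\|\varphi\star f\|_{L^m(\Omega)}^2\le C_m\,(\cD\varphi)^2*V^2 .
\end{equation}
Take $\varphi=\Delta_hG$ and $\varphi=G_t-G_{t-\eta}$, and apply \eqref{Y1},
\eqref{Y2} and Lemma \ref{lem:kernel} with $\la=1$. The case $h=\infty$ shows that
$\Phi$ is defined everywhere, and we obtain
\begin{align*}
\|\Delta_h\Phi(t,x)\|_{L^m(\Omega)}^2&\le C_m(1\wedge h^2)^\gamma[f]_m^2,\\
\|\Phi(t,x)-\Phi(t-\eta,x)\|_{L^m(\Omega)}^2&\le C_m\eta^\gamma[f]_m^2,
\qquad0<\eta\le t,\\
\|\Delta_h\Phi(t,\cdot)\|_{L^p(\Omega\times\R)}^2&\le C(1\wedge h^2)^\gamma[f]_p^2 .
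\end{align*}
Kolmogorov's criterion gives the required version, which is predictable because
it is adapted and continuous. By \eqref{nu}, these bounds also give
$\Phi\in\cZ_T^p\cap\XX^{\beta,p}_T$. Finally, by \eqref{mink} and
\eqref{pointwise},
\[
[\Phi]_{m,\la}^2\le
C_m\int\big\|(e^{-2\la t}k_h)*(e^{-\la t}V)^2\big\|_{L^{p/2}(Q)}\,\nu(dh),
\]
and \eqref{linear} follows from \eqref{Y2}, Lemma \ref{lem:kernel} and \eqref{nu}.
\end{proof}

\section{Uniqueness and existence}\label{sec:main}

\subsection{Uniqueness}

The next estimate is the only place where the regularity of $\sigma'$ is used.

\begin{proposition}\label{prop:lip}
Suppose that $\sigma$ is differentiable and $\sigma'$ is Lipschitz. Let $\Gamma u$
and $\Gamma v$ be well defined, let $K\ge1$, and let $\tau\le T$ be a stopping
time such that
\[
\|\1_{[0,\tau]}\cD u\|_{L^p(Q)}\le K\quad\text{and}\quad
\|\1_{[0,\tau]}\cD v\|_{L^p(Q)}\le K\qquad\text{a.s.}
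\]
Then, with $C_0$ depending only on $H,\kappa,p,T,\sigma$, we have for all $\la\ge1$
\begin{equation}\label{lip}
\big[\1_{[0,\tau]}(\Gamma u-\Gamma v)\big]_{p,\la}
\le C_0K\la^{-\ep}\big[\1_{[0,\tau]}(u-v)\big]_{p,\la}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\sigma(u)-\sigma(v)=a\,(u-v)$, where
$a=\int_0^1\sigma'(\theta u+(1-\theta)v)\,d\theta$. Since $\sigma'$ is Lipschitz,
$\cD a\le C(1+\cD u+\cD v)$. Put
\begin{align*}
w&=\1_{[0,\tau]}(u-v),& z&=\1_{[0,\tau]}(\Gamma u-\Gamma v),\\
F&=e^{-\la t}\cD w,& U&=\1_{[0,\tau]}(\cD u+\cD v).
\end{align*}
Then $e^{-\la t}\,\cD a\,\cD w\le C(F+UF)$, and $\|U\|_{L^p(Q)}\le2K$ a.s.

Fix $t,x,h$. Stopping the stochastic integral at $\tau$, we see that
\[
\Delta_hz(t,x)=\1_{\{t\le\tau\}}\big((\Delta_hG)\star(aw)\big)(t,x)
\qquad\text{a.s.}
\]
Apply \eqref{bdg} with $m=p$, multiply by $e^{-2\la t}$, and take the norm in
$L^{p/2}(Q)$. This gives
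\[
\|e^{-\la t}\Delta_hz\|_{L^p(\Omega\times Q)}^2
\le C\big\|(e^{-2\la t}k_h)*\big(F^2+(UF)^2\big)\big\|_{L^{p/2}(\Omega\times Q)}.
\]
For almost every fixed $\omega$, \eqref{Y2}, \eqref{Y3} and Lemma
\ref{lem:kernel} show that
\[
\big\|(e^{-2\la t}k_h)*\big(F^2+(UF)^2\big)\big\|_{L^{p/2}(Q)}
\le CK^2(\la^{-1}\wedge h^2)^\gamma\|F\|_{L^p(Q)}^2 .
\]
Taking the norm in $L^{p/2}(\Omega)$, we conclude that
\[
\|e^{-\la t}\Delta_hz\|_{L^p(\Omega\times Q)}^2
\le CK^2(\la^{-1}\wedge h^2)^\gamma[w]_{p,\la}^2 .
\]
Integrate against $\nu(dh)$ and use \eqref{mink} and \eqref{nu}.
\end{proof}

For a predictable field $M\ge0$ in $L^p(\Omega\times Q)$, define
\[
\tau_K(M)=T\wedge\inf\Big\{t\le T:\int_0^t\!\int_\R M^p\,dx\,ds\ge K^p\Big\}.
\]
The integral is adapted and a.s.\ continuous in $t$. Hence $\tau_K(M)$ is a
stopping time, and $\|\1_{[0,\tau_K(M)]}M\|_{L^p(Q)}\le K$ a.s. Also
$\tau_K(M)=T$ on the event $\{\|M\|_{L^p(Q)}<K\}$. In particular, almost surely
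$\tau_K(M)=T$ for all large $K$.

\begin{theorem}\label{thm:unique}
Let $p>\frac6{4H-1}$ and $u_0\in L^p(\R)$, and let $\sigma$ be differentiable with
$\sigma'$ Lipschitz. Let $u,v$ be solutions of \eqref{spde} in $\cZ_T^p$, or more
generally solutions with $[u]_p+[v]_p<\infty$. Then $u(t,x)=v(t,x)$ a.s.\ for
every $(t,x)\in Q$.
\end{theorem}

\begin{proof}
Take $\tau=\tau_K(\cD u+\cD v)$, and $\la$ so large that $C_0K\la^{-\ep}<1$. Since
$\Gamma u=u$ and $\Gamma v=v$, inequality \eqref{lip} forces the finite number
$[\1_{[0,\tau]}(u-v)]_{p,\la}$ to vanish. Letting $K\to\infty$, we get $u=v$ a.e.\
on $\Omega\times Q$. Therefore $\Gamma u(t,x)=\Gamma v(t,x)$ a.s.\ for every
$(t,x)$.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:exist}
Let $p>\frac6{4H-1}$, and suppose that
\begin{enumerate}
\item $u_0\in L^p(\R)$ and
$\int_\R\|\Delta_hu_0\|_{L^p(\R)}^2|h|^{2H-2}dh<\infty$;
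\item $\sigma$ is differentiable, $\sigma$ and $\sigma'$ are Lipschitz, and
$\sigma(0)=0$.
\end{enumerate}
Then \eqref{spde} has a solution $u\in\cZ^p_T$, and the Picard iterates
$u^{n+1}=\Gamma u^n$ satisfy $[u^n-u]_p\to0$. Suppose in addition that
\begin{enumerate}
\setcounter{enumi}{2}
\item $u_0\in L^\infty(\R)$ and $\sup_x\cN_{\beta_0}u_0(x)<\infty$ for some
$\beta_0>\frac12-H$.
\end{enumerate}
Then $u\in\XX_T^{\frac12-H,p}$, and almost all paths of $u$ belong to
$X_T^{\frac12-H}$.
\end{theorem}

\begin{proof}
\textit{Step 1: Moments of the iterates.}
Since $P_t$ commutes with $\Delta_h$ and contracts $L^p(\R)$, hypothesis (1) gives
$u^0\in\cZ_T^p$. As $u^0$ is deterministic, $[u^0]_m=[u^0]_p<\infty$ for all $m$.
By (2), $\cD\sigma(f)\le\|\sigma\|_{\rm Lip}\cD f$. So Proposition
\ref{prop:linear} shows inductively that all the iterates are well defined, with
\[
[u^{n+1}]_{m,\la}\le[u^0]_p+C_m\la^{-\ep}[u^n]_{m,\la}.
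\]
For each $m\ge p$, choose $\la$ with $C_m\la^{-\ep}\le\frac12$. Then
$[u^n]_{m,\la}\le2[u^0]_p$ for all $n$. Put $R_n=\|\cD u^n\|_{L^p(Q)}$. By
Minkowski's inequality,
\begin{equation}\label{moments}
\|R_n\|_{L^m(\Omega)}\le[u^n]_m\le C_m,\qquad n\ge0,\quad m\ge p.
\end{equation}

\smallskip\noindent
\textit{Step 2: The differences are summable.}
Fix $n\ge1$ and set
\[
\la=n,\qquad K=n^{\ep/2},\qquad\tau=\min_{0\le j\le n}\tau_K(\cD u^j).
\]
Apply \eqref{lip} to the pairs $(u^j,u^{j-1})$ for $j=n,\dots,1$, and then remove
the weight. We get
\begin{equation}\label{before}
\big[\1_{[0,\tau]}(u^{n+1}-u^n)\big]_p
\le\big(e^TC_0\,n^{-\ep/2}\big)^n\,[u^1-u^0]_p .
\end{equation}
By \eqref{moments} and Markov's inequality, with $m$ fixed and large enough,
\[
\PP(\tau<T)\le\sum_{j=0}^n\PP(R_j\ge K)\le C_m\,n^{1-m\ep/2}\le Cn^{-4p}.
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{after}
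\big[\1_{(\tau,T]}(u^{n+1}-u^n)\big]_p
\le\PP(\tau<T)^{\frac1{2p}}\,\|R_n+R_{n+1}\|_{L^{2p}(\Omega)}\le Cn^{-2}.
\end{equation}
Adding \eqref{before} and \eqref{after}, we find that
$\sum_n[u^{n+1}-u^n]_p<\infty$.

\smallskip\noindent
\textit{Step 3: The limit is a solution.}
By Step 2, the field $M=\cD u^0+\sum_n\cD(u^{n+1}-u^n)$ belongs to
$L^p(\Omega\times Q)$. It dominates every $\cD u^n$. Since $|f|\le\cD f$, the
iterates converge a.e. Let $v$ be their limit where it exists in $\R$, and $0$
elsewhere; this field is predictable. By Fatou's lemma in $h$, almost everywhere
\[
\cD v\le\liminf_n\cD u^n\le M,\qquad
\cD(v-u^n)\le\sum_{j\ge n}\cD(u^{j+1}-u^j).
\]
Hence $[v-u^n]_p\to0$. Also $[v]_m<\infty$ for all $m$, by \eqref{moments} and
Fatou's lemma. By Proposition \ref{prop:linear}, $u:=\Gamma v$ is well defined and
belongs to $\cZ_T^p$. For $\tau=\tau_K(M)$, inequality \eqref{lip} gives
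\[
\big[\1_{[0,\tau]}(u-u^{n+1})\big]_{p,1}\le C_0K\,[v-u^n]_p\longrightarrow0 .
\]
Thus $u=v$ a.e.\ on $\{t\le\tau\}$ and, letting $K\to\infty$, a.e.\ on
$\Omega\times Q$. For every $(t,x)\in Q$, the integrands of $\Gamma u(t,x)$ and
$\Gamma v(t,x)$ are therefore the same element of $\Lambda_H$. So
$\Gamma u(t,x)=\Gamma v(t,x)=u(t,x)$ a.s., which proves the first assertion.

\smallskip\noindent
\textit{Step 4: Regularity under hypothesis} (3).
Proposition \ref{prop:linear} takes care of $u-u^0$, so we examine $u^0$. For
$x<y$, the Cauchy--Schwarz inequality gives
\begin{align*}
|u_0(y)-u_0(x)|
&\le\frac1{y-x}\int_x^y\big(|u_0(\xi)-u_0(x)|+|u_0(\xi)-u_0(y)|\big)\,d\xi\\
&\le2(y-x)^{\beta_0}\sup_\R\cN_{\beta_0}u_0 .
\end{align*}
Fix $\alpha$ with $\beta<\alpha<\beta_0\wedge\gamma$. As $u_0$ is bounded,
$|\Delta_hu_0|\le C(1\wedge|h|)^\alpha$. The formula
$u^0(t,x)=\int_\R G_1(y)u_0(x+\sqrt t\,y)\,dy$ shows that $u^0$ is continuous on
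$Q$ and satisfies the same bound. Hence $u^0$, and with it $u$, belongs to
$\XX^{\beta,p}_T$.

Moreover, almost every path $f$ of $u$ is continuous, and locally
$\alpha$-H\"older in $x$ uniformly in $t$. Since $\alpha>\beta$, dominated
convergence shows that $\cN^{(1)}f$ is finite and continuous. On a compact subset
of $Q$ we have $|\Delta_l\Delta_hf|=O((|l|\wedge|h|)^\alpha)$ uniformly for
$|l|,|h|\le1$. Therefore $\cN^{(1)}\Delta_hf=O(|h|^{\alpha-\beta})$ there, and
$f\in X_T^\beta$.
\end{proof}

\begin{remark}
Theorems \ref{thm:unique} and \ref{thm:exist} contain Theorems 4.5 and 4.25 of
\cite{HHLNT} (arXiv numbering). The existence theorem there assumes (3) from the
start, together with $p>1/(\beta_0-\beta)$. Neither is needed to get a solution in
$\cZ_T^p$. For example, if $H>\frac25$ one can take $p<1/\beta$, and then
$u_0=\1_{[0,1]}$ satisfies (1).
\end{remark}

\begin{remark}
The Lipschitz continuity of $\sigma$ itself is not written in those two
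statements. It is used in their proofs (see for instance
\cite[Lemma 4.28]{HHLNT}), and it is part of the theorem as quoted in \cite{QW}.
We did not need it for uniqueness. It cannot simply be dropped from the existence
theorem, as the following variant of the second moment lower bound in
\cite{HHLNT} shows.

Let $\sigma(u)=u^2$ and $u_0=AG_1$, and suppose that $u\in\XX^{\beta,p}_T$ is a
solution. Below, $c>0$ does not depend on $A$. Recall the Sobolev inequality
$\|g\|_{\dot H^\beta}\ge c\|g\|_{L^{1/H}}$ \cite[Theorem 1.38]{BCD}. We apply it to
$g=G_r(x-\cdot)u(s)^2$ and test $g$ against $G_r(x-\cdot)$ by H\"older's
inequality. Since $G_r^2=cr^{-1/2}G_{r/2}$ and
$\|G_r\|_{L^{1/(1-H)}}=cr^{-H/2}$, this gives
\[
\|G_r(x-\cdot)u(s)^2\|_{\dot H^\beta}^2
\ge c\,r^{H-1}\big(P_{r/2}[u(s)^2](x)\big)^2 .
\]
Here $r^{H-1}\ge T^{H-1}$. By the It\^o isometry and Jensen's inequality, the
bounded function $y(t)=P_{(T-t)/2}[\E u(t)^2](0)$ then satisfies
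\[
y(t)\ge cA^2+c\int_0^ty(s)^2ds,\qquad0\le t<T.
\]
This is impossible when $c^2A^2T>1$.
\end{remark}

\end{document}
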